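\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bB}{\mathbf B}
\newcommand{\nb}{\nabla}
\newcommand{\curl}{\nabla\times}
\newcommand{\cF}{\mathcal F}
\newcommand{\se}{\mathsf e}
\newcommand{\sj}{\mathsf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Large smooth self-similar solutions for the 3D electron MHD equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the 3D resistive electron MHD equation has a global forward self-similar solution, real analytic for positive times, for every scale-invariant initial field of locally finite energy. The field may be large, discontinuous and unbounded, and no symmetry is assumed. We also show that the set of profiles is compact, and we obtain a complete far-field expansion when the field is smooth away from the origin. The proof rests on a monotonicity inequality for the renormalized energy of balls and on an interior $L^\infty$ estimate obtained on ellipsoids aligned with the magnetic field.
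\end{abstract}

\tableofcontents

\section{Introduction}

Below the ion inertial length, the magnetic field of a plasma is carried by the electrons, and the ions may be treated as a fixed background. The resulting model, electron magnetohydrodynamics (electron MHD), is used to describe fast magnetic reconnection \cite{Bis}. It isolates the term which distinguishes the Hall-MHD system from classical MHD.

This paper concerns its evolution from scale-invariant data. For the Navier--Stokes equations, Jia and \v{S}ver\'ak \cite{JS} showed that such data generate smooth self-similar solutions regardless of their size, although the equations are supercritical. We prove the corresponding statement for electron MHD, which is both supercritical and quasilinear. We do so for all data of locally finite energy, including the piecewise constant data of the three-dimensional Riemann problem.

With the physical constants normalized, the magnetic field $\bB:\R_{\ge0}\times\R^3\to\R^3$ satisfies
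\begin{equation}\label{emhd}
\partial_t\bB+\curl\big((\curl\bB)\times\bB\big)=\Delta\bB,\qquad \nb\cdot\bB=0 .
\end{equation}
The equation is invariant under $\bB(t,x)\mapsto\bB(\lambda^2t,\lambda x)$, $\lambda>0$. Thus $L^\infty$ and $\dot H^{3/2}$ are critical spaces, while the energy $\|\bB\|_{L^2}^2$ lies three halves of a derivative below the critical level. The invariant data are the fields which are homogeneous of degree zero.

\subsection{Previous works}\label{previous}
We recall the results closest to ours. Several of them are stated for Hall-MHD.

\medskip
\noindent\textbf{The Cauchy problem.}
Global weak solutions of finite energy were constructed in \cite{ADFL,CDL}. Chae, Degond and Liu \cite{CDL} also obtained smooth solutions in $H^s$, $s>5/2$, which are global for small data. Danchin and Tan \cite{DT} proved well-posedness in critical Besov spaces, and Wu \cite{Wu} treated generalized electron MHD in critical Sobolev spaces. These theories do not cover a nonconstant homogeneous field of any size. Such a field has infinite energy, and its mean oscillation at the origin is the same at all scales.

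\medskip
\noindent\textbf{Regularity of steady solutions.}
The Hall term is an obstacle to regularity even without time dependence. Chae and Wolf \cite{CW15} proved that suitable weak solutions of the steady 3D Hall-MHD system are regular outside a set of dimension at most one. Zeng and Zhang \cite{ZZ} used a scalar potential to obtain regularity under the assumption that the magnetic field is bounded.

\medskip
\noindent\textbf{Self-similar solutions.}
The theorem of \cite{JS} concerns locally H\"older continuous data. Other constructions were given by Korobkov and Tsai \cite{KT} and by Bradshaw and Tsai \cite{BT17}, and data in $L^2_\loc$ were reached in \cite{LR,CW18,BT19}. For classical MHD we refer to Lai \cite{Lai}, Yang \cite{Yang}, and the recent work of Lai and Tsai \cite{LT} on coupled systems with $L^2_\loc$ data. All of these systems have the Navier--Stokes scaling and a first-order nonlinearity. For electron MHD, the works \cite{DGW,AD} study backward self-similar solutions without resistivity. To our knowledge, the existence of forward self-similar solutions of \eqref{emhd} from general homogeneous data has remained open, even in the class of weak solutions.

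\subsection{Main results}\label{main}
By a \emph{datum} we mean a field $B_0\in L^2_\loc(\R^3)$ which is homogeneous of degree zero and divergence free in the sense of distributions. We call it \emph{smooth} if it is smooth on $\R^3\setminus\{0\}$. The ansatz $\bB(t,x)=B(y)$, $y=x/\sqrt t$, turns \eqref{emhd} into
\begin{equation}\label{profile}
-\Delta B-\tfrac12\,y\cdot\nb B+\curl(J\times B)=0,\qquad J=\curl B,\qquad\nb\cdot B=0 .
\end{equation}
Let $D_r$ be the ball of radius $r$ about the origin, and put
\[
\|B\|_X^2:=\sup_{r\ge1}\frac1{r^3}\int_{D_r}|B|^2\,dy+\int_{\R^3}\frac{|\nb B|^2}{(1+|y|)^3}\,dy .
\]
A \emph{profile with datum $B_0$} is a smooth solution of \eqref{profile} on $\R^3$ such that
\begin{equation}\label{class}
\|B\|_X<\infty,\qquad \lim_{r\to\infty}\frac1{r^3}\int_{D_r}|B-B_0|^2\,dy=0 .
\end{equation}

\begin{maintheorem}\label{thmA}
Let $B_0$ be any datum.
\begin{enumerate}
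\item[(i)] There exists a profile $B$ with datum $B_0$. Every profile is real analytic.
\item[(ii)] Let $B^n$ be profiles whose data converge to $B_0$ in $L^2(\bbS^2)$. Then a subsequence converges in $X$ and in $C^\infty_\loc(\R^3)$ to a profile with datum $B_0$.
\item[(iii)] Suppose that $B_0$ is smooth. Let $H_0=B_0$, and let $H_n$ be the fields, homogeneous of degree $-2n$, defined in \eqref{Hn} below. Then every profile with datum $B_0$ satisfies, for all integers $N,l\ge0$,
\begin{equation}\label{expansion}
\Big|\nb^l\Big(B-\sum_{n=0}^NH_n\Big)(y)\Big|\le C(B_0,N,l)\,|y|^{-2N-2-l},\qquad|y|\ge1 .
\end{equation}
\end{enumerate}
\end{maintheorem}

\begin{remark}
We make no claim of uniqueness. The theorem does not concern the full Hall-MHD system, which has no scaling symmetry.
\end{remark}

\medskip
\noindent\textbf{Interpretation of the result.}
The field $\bB(t,x)=B(x/\sqrt t)$ is a real analytic solution of \eqref{emhd} on $\R_{>0}\times\R^3$. A change of variables gives
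\[
\int_{D_R}|\bB(t)-B_0|^2dx=t^{3/2}\int_{D_{R/\sqrt t}}|B-B_0|^2dy,\qquad
\int_0^1\!\!\int_{D_1}|\nb\bB|^2dxdt=\frac23\int_{\R^3}\min\{1,|y|^{-3}\}|\nb B|^2dy .
\]
Hence \eqref{class} says precisely that
\[
\bB\in C([0,\infty);L^2_\loc)\cap L^2_\loc([0,\infty);H^1_\loc),\qquad\bB(0)=B_0 .
\]
No larger class of data is compatible with this local energy class.

One admissible datum is $(\operatorname{sgn}x_2,\operatorname{sgn}x_3,\operatorname{sgn}x_1)$, which has three crossing current sheets. More generally, one may take any field which is constant on finitely many polyhedral cones and whose normal components match across their faces. The fields $x\times\nb\psi$, with $\psi$ homogeneous of degree zero and $\psi|_{\bbS^2}\in H^1(\bbS^2)$, provide unbounded examples. In all these cases the singularities disappear instantly. For a smooth datum, \eqref{expansion} shows in addition that $\bB$ is bounded, that it is smooth on $[0,\infty)\times\R^3$ except at $(0,0)$, and that
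\[
|\bB(t,x)-B_0(x)|\le\frac{Ct}{t+|x|^2}.
\]

\medskip
\noindent\textbf{Challenges and ideas of the proof.}
There are two difficulties. The first is that the usual local energy method fails. The Hall term produces an energy flux of size $|J||B|^2$. To bound it one needs $\bB\in L^4_{t,x}$, whereas the energy gives only $L^{10/3}_{t,x}$.

We subtract from $B$ a smooth reference field $\Gamma$ whose datum is close to $B_0$ in $L^2(\bbS^2)$. We then study the energy $\cF(r)$ of $v=B-\Gamma$ in $D_r$ through a differential inequality, in the spirit of Ladyzhenskaya and Solonnikov \cite{LS}. The flux is now an integral over a two-dimensional sphere, where $L^4$ is the exponent given by the energy. If $v$ is small in $L^2$ on the sphere, the flux is absorbed by the dissipation. If it is not, the mass on that sphere alone forces $r^{-3}\cF(r)$ to increase. So $r^{-3}\cF(r)$ is almost monotone as long as it is small, and its smallness at infinity propagates inward.

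The second difficulty is to pass from $H^1_\loc$ to $L^\infty_\loc$. As in \cite{KK,ZZ}, we reduce the system to a scalar elliptic equation for a potential $\phi$. The coefficients of this equation degenerate where $B$ is large. A bound on $\phi$ controls $B$ only in $BMO$, which misses $L^\infty$ by a logarithm. Near a point where $|B|$ is large, however, the scalar equation is close to the Laplace equation on long ellipsoids aligned with $B$. On these ellipsoids the largest part of the coefficient matrix is constant and antisymmetric, so it drops out. This gains a power of $|B|$, which beats the logarithm.

\subsection{Outline of the paper}
Section \ref{prelim} contains notation and three elementary lemmas. We construct the reference fields in Subsection \ref{ss:ref}. In Subsection \ref{ss:scheme} we introduce a truncated equation, state four propositions, and deduce Theorem \ref{thmA} from them. The propositions are proved in Subsections \ref{ss:galerkin}--\ref{ss:far}.

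\section{Preliminaries}\label{prelim}

We write $D_r(x)$ for the ball with center $x$ and radius $r$, and $(u)_{x,r}$ for the mean of $u$ over it. The averaged norms are denoted by
\[
\|u\|_{p,E}:=\Big(\frac1{|E|}\int_E|u|^p\Big)^{1/p}.
\]
Constants $C$ are absolute unless a dependence is indicated. If $B$ is divergence free, $a\in\R^3$ and $\nu\in\R$, then
\begin{equation}\label{curlid}
\curl\big(B\times(a+\nu x)\big)=(a+\nu x)\cdot\nb B+2\nu B .
\end{equation}

\begin{lemma}\label{approx}
Every datum is a limit in $L^2(\bbS^2)$ of smooth data.
\end{lemma}
\begin{proof}
Let $\varrho$ run through a smooth approximate identity on $SO(3)$, and put $H(x)=\int\varrho(Q)\,QB_0(Q^{-1}x)\,dQ$. Then $H$ is a datum, and $H\to B_0$ in $L^2(\bbS^2)$. For $P\in SO(3)$ we have $H(Pe_3)=P\int\varrho(PQ)\,QB_0(Q^{-1}e_3)\,dQ$, which is smooth in $P$.
\end{proof}

\begin{lemma}\label{potential}
Let $B\in H^1(D_1)$ be divergence free, and let $|a|\le1$, $0\le\nu\le1$. Define
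\[
G(x):=B(x)\times(a+\nu x)-2\nu\int_0^1\tau B(\tau x)\times x\,d\tau .
\]
Then $\curl G=(a+\nu x)\cdot\nb B$ and $\|G\|_{L^p(D_1)}\le4\|B\|_{L^p(D_1)}$ for $6\le p\le\infty$. Moreover, $\|G\|_{C^{l,\alpha}(D_r)}\le C_l\|B\|_{C^{l,\alpha}(D_r)}$ for $r\le1$.
\end{lemma}
\begin{proof}
For smooth $B$, \eqref{curlid} gives $\curl(\tau B(\tau x)\times x)=\partial_\tau(\tau^2B(\tau x))$, so the curl of the integral is $B$. The general case follows by approximation. The bounds follow from Minkowski's inequality and $\int_0^1\tau^{1-3/p}d\tau\le2/3$.
\end{proof}

For a divergence-free $H^1$ field $B$ with $J=\curl B$, we use the scale-invariant quantities
\[
\se(x,r):=r^{-1/2}\|\nb B\|_{L^2(D_r(x))},\qquad\sj(x,r):=r^{-1/2}\|J\|_{L^2(D_r(x))}.
\]
By the Sobolev--Poincar\'e inequality, whenever $D_{r'}(x')\subset D_r(x)$ and $r'\ge r/2$,
\begin{equation}\label{poincare}
\|B-(B)_{x,r}\|_{6,D_r(x)}+|(B)_{x',r'}-(B)_{x,r}|\le C\se(x,r).
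\end{equation}
The next lemma is the standard Campanato comparison.

\begin{lemma}\label{campanato}
Let $0<s\le r$ and $0\le\alpha\le1/2$. If $\sj(x,\rho)\le\Lambda(\rho/r)^\alpha$ for $s\le\rho\le r$, then
\[
\se(x,s)\le C\,\frac sr\,\se(x,r)+C\Lambda\Big(\frac sr\Big)^\alpha .
\]
\end{lemma}
\begin{proof}
On $D_\rho(x)$ write $B=h+w$ with $h$ harmonic and $w\in H^1_0$. Since $-\Delta w=\curl J$, we have $\|\nb w\|_{L^2}\le\|J\|_{L^2}$. Also $\|\nb h\|_{L^2}\le\|\nb B\|_{L^2}$, and $|\nb h|^2$ is subharmonic. Hence $\se(x,\rho/2)\le\frac12\se(x,\rho)+\sqrt2\,\sj(x,\rho)$, and we iterate.
\end{proof}

Finally, we shall use Ladyzhenskaya's inequality on the sphere:
\begin{equation}\label{lady}
\|u\|_{L^4(\bbS^2)}^2\le C\|u\|_{L^2(\bbS^2)}\|u\|_{H^1(\bbS^2)} .
\end{equation}

\section{Proof of the main result}

\subsection{Reference fields}\label{ss:ref}
Let $H$ be a smooth datum. On $\R^3\setminus\{0\}$ we set $A_0=\frac12H\times y$ and define recursively
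\begin{equation}\label{Hn}
H_n:=\curl A_n,\qquad A_{n+1}:=-\frac1{n+1}\Big(\curl H_n+\sum_{p+q=n}(\curl H_p)\times H_q\Big).
\end{equation}
By \eqref{curlid}, $H_0=H$. The field $A_n$ is homogeneous of degree $1-2n$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. For $N\ge0$ and $L\ge1$, put
\[
\Gamma:=\curl\Big(\chi(|y|/L)\sum_{n=0}^NA_n\Big),\qquad J_\Gamma:=\curl\Gamma,\qquad
f:=\Delta\Gamma+\tfrac12y\cdot\nb\Gamma-\curl(J_\Gamma\times\Gamma).
\]
By homogeneity, $|\nb\Gamma|\le C(H,N)/L$. We fix $L$ so that $|J_\Gamma|\le1/4$, and we call $\Gamma$ a \emph{reference field of order $N$ for $H$}. Enlarging the cutoff radius in this way is a device from \cite{BT17}. Below, $C_\Gamma$ and $R_\Gamma$ denote large constants depending only on $\Gamma$.

For $|y|\ge L$ we have $\Gamma=\sum_{n\le N}H_n$. Since $\frac12y\cdot\nb H_n=-nH_n$, the recursion \eqref{Hn} cancels the terms of $f$ of degree $-2n-2$ for each $n<N$. Therefore
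\begin{equation}\label{Gamma}
|\Gamma|+(1+|y|)|\nb\Gamma|+(1+|y|)^{2N+2}|f|\le C_\Gamma .
\end{equation}
In particular, $f\in L^2(\R^3)$.

\subsection{The truncated problem}\label{ss:scheme}
For $k\in[1,\infty]$ let $T_k(\xi):=\min\{1,k/|\xi|\}\,\xi$. This map is $1$-Lipschitz, and $|T_k(\xi)|\le|\xi|$. We consider
\begin{equation}\label{trunc}
-\Delta B-\tfrac12y\cdot\nb B+\curl\big(J\times T_k(B)\big)=0,\qquad J=\curl B,\qquad\nb\cdot B=0 .
\end{equation}
A \emph{$k$-profile with datum $B_0$} is a weak solution $B\in H^1_\loc(\R^3)$ of \eqref{trunc} which satisfies \eqref{class} and $T_k(B)\in L^\infty_\loc$. Every profile is an $\infty$-profile.

\medskip
\textbf{Step 1.} We first solve \eqref{trunc} for smooth data.

\begin{proposition}\label{exist}
Let $\Gamma$ be a reference field for a smooth datum $H$, and let $k\in[1,\infty)$ satisfy $k\ge\|\Gamma\|_{L^\infty}$. Then there exists a $k$-profile with datum $H$.
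\end{proposition}

\textbf{Step 2.} Next we bound the energy, using only the $L^2$ distance of the datum from a smooth one.

\begin{proposition}\label{energy}
There is an absolute constant $\delta_0>0$ with the following property. Let $\Gamma$ be a reference field for $H$, and let $B$ be a $k$-profile with datum $B_0$, where $\|\Gamma\|_{L^\infty}\le k\le\infty$. Suppose that $\delta:=\|B_0-H\|_{L^2(\bbS^2)}\le\delta_0$. Then $v=B-\Gamma$ satisfies, for all $r\ge R_\Gamma$,
\begin{equation}\label{energyest}
\frac1{r^3}\int_{D_r}\big(|v|^2+|\nb v|^2\big)+\int_{|y|>r}\frac{|\nb v|^2}{|y|^3}\le\frac{\delta^2}2+\frac{C_\Gamma}{r^2}.
\end{equation}
\end{proposition}

\textbf{Step 3.} We then prove an interior estimate which is uniform in $k$. If $B$ solves \eqref{trunc} and $\rho=(1+|y_0|)^{-1}$, then $x\mapsto B(y_0+\rho x)$ solves an equation of the form
\begin{equation}\label{local}
\curl\big(J+J\times T_k(B)\big)=(a+\nu x)\cdot\nb B,\quad\nb\cdot B=0\quad\text{in }D_1,\qquad|a|\le1,\quad0\le\nu\le1 .
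\end{equation}
This class of equations is preserved by rotations, and by the rescalings $B\mapsto B(x_0+\rho\,\cdot)$ with $D_\rho(x_0)\subset D_1$ and $\rho\le1/2$.

\begin{proposition}\label{interior}
Let $k\in[1,\infty]$, and let $B\in H^1(D_1)$ solve \eqref{local} with $T_k(B)\in L^\infty(D_1)$. Then
\begin{equation}\label{Linfty}
\|B\|_{L^\infty(D_{1/2})}\le C\big(1+\|B\|_{H^1(D_1)}\big)^{100}.
\end{equation}
If moreover $T_k(B)=B$ in $D_{1/2}$, then $\|B\|_{C^l(D_{1/4})}\le C(l,\|B\|_{H^1(D_1)})$ for all $l\ge0$.
\end{proposition}

\textbf{Step 4.} We now prove parts (i) and (ii) of Theorem \ref{thmA}. Let $B^n$ be $k_n$-profiles whose data converge to $B_0$ in $L^2(\bbS^2)$, where $k_n\to\infty$; the value $k_n=\infty$ is allowed. Given $\delta\in(0,\delta_0]$, Lemma \ref{approx} provides a smooth datum $H$ with $\|B_0-H\|_{L^2(\bbS^2)}<\delta$. Let $\Gamma$ be a reference field for $H$. For all large $n$, the field $B^n-\Gamma$ satisfies \eqref{energyest} with this $\delta$.

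It follows that $(B^n)$ is bounded in $H^1_\loc$, and hence in $L^\infty_\loc$ by \eqref{Linfty}. On any given ball we therefore have $T_{k_n}(B^n)=B^n$ for large $n$. By the second part of Proposition \ref{interior}, a subsequence converges in $C^l_\loc$, for every $l$, to a smooth solution $B$ of \eqref{profile}.

By Fatou's lemma, $B-\Gamma$ also satisfies \eqref{energyest}. Thus $\|B\|_X<\infty$ and
\[
\limsup_{r\to\infty}r^{-3}\int_{D_r}|B-B_0|^2\le C\delta^2 .
\]
Using the local convergence on $D_R$ and \eqref{energyest} for $r\ge R$, we also get
\[
\limsup_{n\to\infty}\|B^n-B\|_X^2\le C\delta^2+C_\Gamma R^{-2}\qquad(R\ge R_\Gamma).
\]
We let $R\to\infty$ and then $\delta\to0$. This shows that $B$ is a profile with datum $B_0$ and that $B^n\to B$ in $X$.

Taking $k_n=\infty$ proves (ii). For existence, we approximate $B_0$ by smooth data and apply Proposition \ref{exist} with sufficiently large $k_n\ge n$. For analyticity, note that $\curl(J\times B)=B\cdot\nb J-J\cdot\nb B$. The principal symbol of \eqref{profile} is therefore $|\xi|^2I$ plus a real antisymmetric matrix, and it is invertible for $\xi\ne0$. Smooth solutions of elliptic systems with analytic nonlinearities are analytic by Morrey's theorem \cite{Mor}. This proves (i).

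\medskip
\textbf{Step 5.} Part (iii) follows from a decay estimate.

\begin{proposition}\label{decay}
Let $B$ be a profile with smooth datum $B_0$, and let $\Gamma$ be a reference field of order $N\ge1$ for $B_0$. Then, for all $l\ge0$ and $|y|\ge R_\Gamma$,
\[
|\nb^l(B-\Gamma)(y)|\le C(\Gamma,l)\,|y|^{l+\frac12-N}.
\]
\end{proposition}

To obtain \eqref{expansion} for large $|y|$, we apply this with an order $N'\ge2N+2l+3$. The terms $H_n$ with $N<n\le N'$ obey \eqref{expansion} by homogeneity. For bounded $|y|$, the estimate follows from Propositions \ref{energy} and \ref{interior}. This completes the proof of Theorem \ref{thmA}, and it remains to prove the four propositions.

\subsection{Solvability of the truncated problem}\label{ss:galerkin}
Let $k\ge\|\Gamma\|_{L^\infty}$, so that $T_k(\Gamma)=\Gamma$. Writing $B=\Gamma+v$, we put the first equation of \eqref{trunc} in the form
\begin{equation}\label{veq}
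-\Delta v-\tfrac12y\cdot\nb v+\curl S=f,\qquad S:=(\curl v)\times T_k(B)+J_\Gamma\times\big(T_k(B)-\Gamma\big).
\end{equation}
Since $|T_k(B)-\Gamma|\le|v|$ and $|\curl v|\le\sqrt2|\nb v|$, we have
\begin{equation}\label{Sbounds}
|S\cdot\curl v|\le\sqrt2\,|J_\Gamma||v||\nb v|,\qquad|S|\le\sqrt2\,|\nb v|(|\Gamma|+|v|)+|J_\Gamma||v| .
\end{equation}
Define the energy density
\[
P:=|\nb v|^2+\tfrac34|v|^2+S\cdot\curl v-f\cdot v .
\]
From $|J_\Gamma|\le1/4$ we get $|S\cdot\curl v|\le\frac15(|v|^2+|\nb v|^2)$. Together with $|f\cdot v|\le\frac1{20}|v|^2+5|f|^2$, this gives
\begin{equation}\label{coercive}
P\ge\tfrac12\big(|v|^2+|\nb v|^2\big)-5|f|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{exist}]
We use the Galerkin method, as in \cite{BT17}, but without imposing the divergence constraint. Choose increasing finite-dimensional spaces $V_n\subset C_c^\infty(\R^3;\R^3)$ whose union contains a dense subset of $H^1_0(D_R)$ for each $R\in\mathbb N$. For $v\in V_n$, the pairing with $v$ of the difference of the two sides of \eqref{veq} equals $\int P$. By \eqref{coercive} and Brouwer's theorem, there are Galerkin solutions $v_n\in V_n$ which are bounded in $H^1(\R^3)$.

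Along a subsequence, $v_n\rightharpoonup v$ in $H^1$ and $T_k(\Gamma+v_n)\to T_k(\Gamma+v)$ in $L^2_\loc$. So $v\in H^1(\R^3)$ solves \eqref{veq}, and $B=\Gamma+v$ satisfies \eqref{class} with datum $H$.

It remains to show that $d:=\nb\cdot B=\nb\cdot v\in L^2$ vanishes. Taking the divergence of the equation gives $\Delta d+\frac12y\cdot\nb d+\frac12d=0$, so $d$ is smooth. Let $\zeta\ge0$ be a cutoff function equal to one near the origin, and put $\zeta_R=\zeta(\cdot/R)$. Testing with $\zeta_Rd$ yields
\[
\int\zeta_R\big(|\nb d|^2+\tfrac14d^2\big)=\int d^2\big(\tfrac12\Delta\zeta_R-\tfrac14y\cdot\nb\zeta_R\big).
\]
The right-hand side tends to zero as $R\to\infty$. Hence $d=0$.
\end{proof}

\subsection{The energy estimate}\label{ss:energy}
In this subsection we prove Proposition \ref{energy}. Put
\begin{gather*}
\cF(r):=\int_{D_r}P,\qquad Y(r):=r^{-3}\cF(r),\\
m(r):=\|v(r\,\cdot)\|_{L^2(\bbS^2)}^2,\qquad g(r):=\|(\nb v)(r\,\cdot)\|_{L^2(\bbS^2)},\qquad h(r):=\|f(r\,\cdot)\|_{L^2(\bbS^2)} .
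\end{gather*}
The function $\cF$ is locally absolutely continuous, and $h\le C_\Gamma r^{-2N-2}$ by \eqref{Gamma}.

\begin{lemma}\label{spheres}
There is an absolute constant $C_0$ such that, for almost every $r\ge R_\Gamma$,
\begin{align}
\big|r^{-2}\cF'-g^2-\tfrac34m\big|&\le C_\Gamma r^{-1}g\sqrt m+h\sqrt m,\label{F1}\\
\big|Y-\tfrac14m\big|&\le C_0\sqrt m\,g^2+C_\Gamma r^{-1}g(\sqrt m+m)+C_\Gamma r^{-2}m,\label{F2}\\
r^{-2}\cF'+2h^2&\ge\tfrac12(g^2+m).\label{F3}
\end{align}
\end{lemma}
\begin{proof}
Estimate \eqref{F1} follows from \eqref{Gamma} and \eqref{Sbounds}. It implies \eqref{F3} by Young's inequality.

For \eqref{F2}, we test \eqref{veq} with $w(|y|)v$, where $w$ is Lipschitz with compact support. This is allowed because $S\in L^2_\loc$. With $\hat y=y/|y|$, we find
\[
\int wP=-\int w'\Big(\frac{|y|}4|v|^2+v\cdot\partial_rv+S\cdot(\hat y\times v)\Big).
\]
Letting $w$ tend to the indicator function of $[0,r]$, we obtain for almost every $r$
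\[
Y(r)=\frac m4+\frac1r\int_{\bbS^2}\big(v\cdot\partial_rv+S\cdot(\hat y\times v)\big)(r\theta)\,d\theta .
\]
By \eqref{Sbounds}, the only term which is not quadratic in $v$ is bounded by $\sqrt2\,r^{-1}g\|v(r\,\cdot)\|_{L^4(\bbS^2)}^2$. By \eqref{lady}, this is at most $Cr^{-1}g\sqrt m\,(\sqrt m+rg)$. The other terms are bounded by $C_\Gamma r^{-1}g\sqrt m+C_\Gamma r^{-2}m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Fix $\kappa\in(0,1]$ with $3C_0\sqrt\kappa\le1/4$. We claim that, for almost every $r\ge R_\Gamma$,
\begin{equation}\label{mono}
Y(r)\le\frac\kappa6\quad\Longrightarrow\quad rY'(r)\ge\tfrac12g(r)^2-C_\Gamma r^{-2}.
\end{equation}
Indeed, $rY'=r^{-2}\cF'-3Y$. If $m\le\kappa$, we use \eqref{F1} and \eqref{F2}. The terms $\frac34m$ cancel, and
\[
rY'\ge\tfrac34g^2-C_\Gamma r^{-1}g-C_\Gamma r^{-2}\ge\tfrac12g^2-C_\Gamma r^{-2}.
\]
If $m>\kappa$, then $3Y\le m/2$, and \eqref{F3} gives $rY'\ge\frac12g^2-2h^2$. This proves \eqref{mono}.

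Next we compute the limit of $Y$ at infinity. By \eqref{class} and \eqref{Gamma}, $\int(1+|y|)^{-3}|\nb v|^2$ is finite. Dominated convergence gives $r^{-3}\int_{D_r}|\nb v|^2\to0$. Also $r^{-3}\int_{D_r}|v|^2\to\delta^2/3$, by \eqref{class}. The last two terms of $P$ do not contribute, by the Cauchy--Schwarz inequality. Hence $Y(r)\to\delta^2/4$.

Take $\delta_0^2=\kappa/6$. If $r\ge R_\Gamma$ and $Y\le\kappa/6$ on $[r,\infty)$, then integration of \eqref{mono} yields
\begin{equation}\label{Ybound}
Y(r)+\frac12\int_r^\infty g(s)^2\,\frac{ds}s\le\frac{\delta^2}4+\frac{C_\Gamma}{r^2}.
\end{equation}
After we enlarge $R_\Gamma$, the right-hand side is at most $\kappa/12$. By continuity, $Y$ never reaches $\kappa/6$ on $[R_\Gamma,\infty)$, and \eqref{Ybound} holds on this whole interval. The integral in \eqref{Ybound} equals $\int_{|y|>r}|y|^{-3}|\nb v|^2$. So \eqref{energyest} follows from \eqref{Ybound} and \eqref{coercive}.
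\end{proof}

\subsection{The interior estimate}\label{ss:interior}
Throughout this subsection, $B$ is as in Proposition \ref{interior} and $\beta:=T_k(B)$. With $G$ from Lemma \ref{potential}, equation \eqref{local} gives a function $\phi\in H^1(D_1)$ of mean zero such that
\begin{equation}\label{phi}
J+J\times\beta=\nb\phi+G,\qquad\nb\cdot J=0 .
\end{equation}
In particular,
\begin{equation}\label{phi2}
J\cdot\nb\phi=|J|^2-J\cdot G,\qquad|\nb\phi|\le(1+|\beta|)|J|+|G| .
\end{equation}
Let $c\in\R$ and $\eta\in C_c^\infty(D_1)$. Take either $u=\phi-c$ and $\Omega=D_1$, or $u=(\phi-c)_+$ and $\Omega=\{\phi>c\}$. Testing $\nb\cdot J=0$ with $\eta^2u$ gives
\begin{equation}\label{test}
\int_\Omega\eta^2|J|^2=\int_\Omega\eta^2J\cdot G-\int uJ\cdot\nb(\eta^2).
\end{equation}
We deduce a Caccioppoli inequality which does not involve $\beta$:
\begin{equation}\label{cacc}
\|\eta J\|_{L^2(\Omega)}\le\|\eta G\|_{L^2(\Omega)}+2\|u\nb\eta\|_{L^2}.
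\end{equation}

We begin with the case of bounded coefficients; compare \cite{KK,ZZ}.

\begin{lemma}\label{bounded}
The field $B$ is locally H\"older continuous in $D_1$. If $\beta=B$ in $D_{1/2}$, then $\|B\|_{C^l(D_{1/4})}$ is bounded in terms of $l$, $\|B\|_{H^1(D_1)}$ and $\|B\|_{L^\infty(D_{1/2})}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the inverse of the matrix $\xi\mapsto\xi+\xi\times\beta$. Then $|\sigma\xi|\le|\xi|$ and $\xi\cdot\sigma\xi=|\sigma\xi|^2\ge|\xi|^2/(1+|\beta|^2)$. By \eqref{phi},
\[
J=\sigma(\nb\phi+G),\qquad\nb\cdot(\sigma\nb\phi)=-\nb\cdot(\sigma G).
\]
This equation is uniformly elliptic, and $\sigma G\in L^6$ with $6>3$. The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} gives $\phi\in C^\alpha_\loc$ for some $\alpha\in(0,1/2]$. By \eqref{cacc} with $c=\phi(x)$, we have $\sj(x,r)=O(r^\alpha)$ locally uniformly in $x$. Lemma \ref{campanato} gives $\se(x,r)=O(r^\alpha)$, and \eqref{poincare} shows that $B\in C^\alpha_\loc$.

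Suppose now that $\beta=B$ in $D_{1/2}$ and that $B\in C^{l,\alpha}_\loc(D_{1/2})$. Then $\sigma,G\in C^{l,\alpha}_\loc$. Schauder estimates give $\phi\in C^{l+1,\alpha}_\loc$, and hence $J\in C^{l,\alpha}_\loc$. Since $-\Delta B=\curl J$, we get $B\in C^{l+1,\alpha}_\loc$. Each of these steps is quantitative, with the stated dependence.
\end{proof}

The main point is the following statement.

\begin{lemma}\label{key}
There is an absolute constant $M_0$ such that, if $M\ge M_0$,
\[
\|B\|_{L^\infty(D_1)}\le M\quad\text{and}\quad\|B\|_{H^1(D_1)}\le M^{1/100},
\]
then $|B(0)|<M/2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{interior}]
Since $B$ is continuous, $(3/4-|x|)^{100}|B(x)|$ attains its maximum over $\overline{D_{3/4}}$ at some point $x_0$. We may assume that the maximum is positive. Put $d=3/4-|x_0|$, $M=2|B(x_0)|$ and $\rho=d/200$. On $D_\rho(x_0)$ we have $|B|\le(1-1/200)^{-100}|B(x_0)|\le M$.

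The field $B(x_0+\rho\,\cdot)$ solves an equation of the form \eqref{local}. By the embedding $H^1\subset L^6$, its $H^1(D_1)$ norm is at most $Cd^{-1/2}\|B\|_{H^1(D_1)}$. By Lemma \ref{key}, either $M<M_0$ or $M^{1/100}\le Cd^{-1/2}\|B\|_{H^1(D_1)}$. In both cases $d^{100}M\le C(1+\|B\|_{H^1(D_1)})^{100}$, which proves \eqref{Linfty}. The second assertion follows from Lemma \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose that $|B(0)|\ge M/2$. We take $M$ as large as needed and write
\[
K:=M^{1/100},\qquad\omega:=M^{1/6},\qquad\ell:=\log M .
\]
By Lemma \ref{potential} and interpolation, $|G|\le4M$, $\|G\|_{L^6}\le CK$ and $\|G\|_{L^7}\le CKM^{1/7}$. Since $\frac1{50}+\frac17<\frac16$, we have $K\|G\|_{L^7}\le C\omega$.

\medskip
\emph{Part 1: a bound on the potential.} We use De Giorgi's iteration for unbounded coefficients, in the manner of Trudinger \cite{Tru}. By \eqref{phi2}, $\|\phi\|_{L^3}\le C\|\nb\phi\|_{L^{3/2}}\le CK^2$. For $u=(\phi-c)_+$, we combine Sobolev's inequality, \eqref{phi2}, the bound $\|1+|\beta|\|_{L^6}\le CK$ and \eqref{cacc} to get
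\[
\|\eta u\|_{L^3}\le C\|\nb(\eta u)\|_{L^{3/2}}\le CK\big(\|u\nb\eta\|_{L^2}+\|\eta G\|_{L^2(\Omega)}\big).
\]
Put
\[
\rho_n=\tfrac12+2^{-n-1},\qquad c_n=(1-2^{-n})\omega,\qquad Y_n=\omega^{-1}\|(\phi-c_n)_+\|_{L^2(D_{\rho_n})}.
\]
The set $\Omega_n=\{\phi>c_{n+1}\}\cap D_{\rho_n}$ has measure at most $4^{n+1}Y_n^2$. We take $c=c_{n+1}$ and a cutoff $\eta$ between $D_{\rho_{n+1}}$ and $D_{\rho_n}$. H\"older's inequality gives
\[
Y_{n+1}\le CK|\Omega_n|^{1/6}\Big(2^nY_n+\omega^{-1}\|G\|_{L^7}|\Omega_n|^{5/14}\Big)\le C4^n\big(KY_n^{4/3}+Y_n^{22/21}\big).
\]
Since $Y_n\le Y_0\le CK^{-14}$, we have $KY_n^{2/7}\le1$. Thus $Y_{n+1}\le C4^nY_n^{22/21}$, and $Y_n\to0$ because $Y_0$ is small. The same argument applies to $(-\phi,-J,-G)$. Hence
\begin{equation}\label{phibound}
|\phi|\le\omega\quad\text{in }D_{1/2}.
\end{equation}
By \eqref{cacc}, $\sj(x,r)\le C\omega$ for $|x|\le1/4$ and $r\le1/8$. Since $\se(x,1/8)\le CK$, Lemma \ref{campanato} gives
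\begin{equation}\label{bmo}
\se(x,r)\le C\omega\qquad(|x|\le1/4,\ r\le1/8).
\end{equation}

\medskip
\emph{Part 2: the equation on ellipsoids.} After a rotation, $\beta(0)=\lambda e_3$ with $\lambda=\min\{k,|B(0)|\}\in[1,M]$. Put
\[
\mu:=\sqrt{1+\lambda^2}\le2M,\qquad b:=\beta-\beta(0).
\]
We have $\min\{k,M\}\le2\lambda$. On $\{|\xi|\ge M/4\}$ the derivative of $T_k$ is bounded by $\min\{1,4k/M\}\le8\lambda/M$. Also $|b|\le4\lambda$ everywhere. Treating separately the cases $|B-B(0)|\le M/4$ and $|B-B(0)|>M/4$, we obtain
\begin{equation}\label{bbound}
|b|\le C\,\frac\mu M\,|B-B(0)| .
\end{equation}
We introduce
\[
E_r(x):=x+\{\xi:\xi_1^2+\xi_2^2+\mu^{-2}\xi_3^2<r^2\},\qquad E_r:=E_r(0),\qquad\nb_\mu:=(\partial_1,\partial_2,\mu\partial_3).
\]
In the coordinates $z=(x_1,x_2,x_3/\mu)$, these sets are balls and $\nb_\mu$ is the gradient.

With $W:=G-J\times b$, equation \eqref{phi} reads $J+\lambda J\times e_3=\nb\phi+W$. Solving for $J$, we find for every function $\psi$ that
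\begin{equation}\label{Jpsi}
\mu^2J\cdot\nb\psi=(\nb_\mu\phi+Z)\cdot\nb_\mu\psi+\lambda(\partial_1\phi\,\partial_2\psi-\partial_2\phi\,\partial_1\psi),
\end{equation}
where $Z:=(W_1-\lambda W_2,\ W_2+\lambda W_1,\ \mu W_3)$. Moreover,
\[
|Z|=\mu|W|,\qquad|\nb_\mu\phi|\le\mu(|J|+|W|).
\]
The Jacobian in \eqref{Jpsi} has integral zero when $\psi$ has compact support. Since $\nb\cdot J=0$, it follows that
\begin{equation}\label{laplace}
-\nb_\mu\cdot\nb_\mu\phi=\nb_\mu\cdot Z .
\end{equation}

Now use \eqref{Jpsi} with $\psi=\eta^2$ in \eqref{test}, for $u=\phi-c$. The Jacobian term becomes a multiple of the Jacobian of $u^2$ and $\eta^2$, so it again has integral zero. Therefore
\[
\int\eta^2|J|^2\le\int\eta^2|J||G|+\frac C\mu\int|\eta||u||\nb_\mu\eta|\big((1+|b|)|J|+|G|\big).
\]
Suppose that $E_{2r}(x)\subset D_{1/2}$. We take a cutoff between $E_r(x)$ and $E_{2r}(x)$ with $|\nb_\mu\eta|\le C/r$. The inequalities of Young and H\"older give
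\begin{equation}\label{tube}
\|J\|_{2,E_r(x)}\le\frac C{\mu r}\big(1+\|b\|_{6,E_{2r}(x)}\big)\|\phi-c\|_{3,E_{2r}(x)}+CM .
\end{equation}
Since $D_r(x)\subset E_r(x)$ and $|E_r|=\mu|D_r|$, this implies
\begin{equation}\label{gain}
\sj(x,r)\le C\mu^{-1/2}\big(1+\|b\|_{6,E_{2r}(x)}\big)\|\phi-c\|_{3,E_{2r}(x)}+CM^{3/2}r .
\end{equation}

\medskip
\emph{Part 3: decay at the scales where $b$ is small.} Put $\Phi(r):=\inf_c\|\phi-c\|_{3,E_r}$. Suppose that $r\le M^{-10}$ and $\|b\|_{6,E_r}\le\eps_0\le1$. By \eqref{tube},
\[
\|Z\|_{3/2,E_{r/2}}\le C\eps_0r^{-1}\Phi(r)+CM^2 .
\]
In the coordinates $z$, let $\phi_1=(-\Delta_z)^{-1}\nb_z\cdot(Z1_{E_{r/2}})$. The Hardy--Littlewood--Sobolev inequality gives $\|\phi_1\|_{3,E_{r/2}}\le Cr\|Z\|_{3/2,E_{r/2}}$. By \eqref{laplace}, $\phi-\phi_1$ is harmonic in $z$ on $E_{r/2}$. Hence, for $0<\theta\le1/4$,
\[
\Phi(\theta r)\le C(\theta+\theta^{-1}\eps_0)\Phi(r)+C\theta^{-1}M^2r .
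\]
We fix first $\theta$ and then $\eps_0$, both absolute, so that
\begin{equation}\label{onestep}
\Phi(\theta r)\le\theta^{1/2}\Phi(r)+CM^2r .
\end{equation}

Define
\[
r_0:=\sup\big\{r\le M^{-10}:\ \|b\|_{6,E_s}\le\eps_0\text{ for all }s\le r\big\},\qquad r_1:=M^{-2}r_0 .
\]
Since $b$ is continuous and $b(0)=0$, we have $r_0>0$. Iterating \eqref{onestep} and using \eqref{phibound}, we get $\Phi(r)\le C\omega(r/r_0)^{1/2}$ for $r\le r_0$. By \eqref{gain}, the same bound holds for $\sj(0,r)$ when $r\le r_0/2$. By Lemma \ref{campanato} and \eqref{bmo}, it also holds for $\se(0,r)$. Summing \eqref{poincare} over dyadic scales, we find
\begin{equation}\label{center}
|B(0)-(B)_{0,r_1}|\le C\omega M^{-1}\le M^{-1/2}.
\end{equation}

\medskip
\emph{Part 4: proof that $r_0=M^{-10}$.} Let $r_1\le R\le M^5r_0$, and suppose that
\begin{equation}\label{hyp}
\se(x,s)\le\Lambda\qquad\text{for }|x|\le R,\ r_1\le s\le2R .
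\end{equation}
We claim that then
\begin{equation}\label{chain}
\|b\|_{6,E_r(x)}\le C\,\frac\mu M\big(M^{-1/2}+\Lambda\ell\big)\qquad\text{for }r\ge r_1,\ |x|+2\mu r\le R .
\end{equation}
Indeed, let $|x'|\le R$ and $r_1\le s\le R$. We can pass from $D_{r_1}$ up to $D_{2R}$, then to $D_R(x')$, and then down to $D_s(x')$, with $O(\ell)$ applications of \eqref{poincare}. Together with \eqref{center}, this gives
\[
\|B-B(0)\|_{6,D_s(x')}\le M^{-1/2}+C\Lambda\ell .
\]
The ellipsoid $E_r(x)$ is covered by the balls $D_{2r}(x+ire_3)$ with $i\in\mathbb Z$, $|i|\le\mu$, and their total volume is at most $C|E_r|$. So \eqref{chain} follows from \eqref{bbound}.

We use \eqref{chain} twice. First, \eqref{bmo} shows that \eqref{hyp} holds with $R=M^5r_0$ and $\Lambda=C\omega$. Hence $\|b\|_{6,E_{2r}(x)}\le C\omega\ell$ for $|x|\le M^2r_0$ and $r_1\le r\le M^3r_0$. For such $x$ and $r$, \eqref{gain} and \eqref{phibound} give
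\[
\sj(x,r)\le C\mu^{-1/2}\omega^2\ell .
\]
We apply Lemma \ref{campanato} with $\alpha=0$, starting from the radius $M^3r_0$. For $|x|\le M^2r_0$ and $r_1\le s\le2M^2r_0$, it yields
\[
\se(x,s)\le C\omega M^{-1}+C\mu^{-1/2}\omega^2\ell\le C\mu^{-1/2}\omega^2\ell .
\]
Thus \eqref{hyp} holds with $R=M^2r_0$ and $\Lambda=C\mu^{-1/2}\omega^2\ell$. A second use of \eqref{chain} gives
\[
\|b\|_{6,E_{r_0}}\le C\,\frac\mu M\big(M^{-1/2}+\mu^{-1/2}\omega^2\ell^2\big)\le CM^{-1/6}\ell^2<\eps_0 .
\]
The function $r\mapsto\|b\|_{6,E_r}$ is continuous, so this strict inequality forces $r_0=M^{-10}$.

Consequently $r_1=M^{-12}$, and there are only $O(\ell)$ dyadic scales between $r_1$ and $1/8$. By \eqref{poincare}, \eqref{bmo} and \eqref{center},
\[
|B(0)|\le M^{-1/2}+|(B)_{0,1/8}|+C\omega\ell\le CM^{1/6}\log M<M/2 .
\]
This contradiction proves the lemma.
\end{proof}

\subsection{Behavior at infinity}\label{ss:far}
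Finally we prove Proposition \ref{decay}. We use the notation of Subsection \ref{ss:energy} with $H=B_0$, $\delta=0$ and $k=\infty$. By \eqref{coercive} and \eqref{Ybound},
\begin{equation}\label{Frough}
|\cF(r)|\le C_\Gamma r\qquad(r\ge R_\Gamma).
\end{equation}
Put $Q:=r^{-2}\cF'+2h^2$ and $p:=4N+6$. By \eqref{F3}, $Q\ge\frac12(g^2+m)$. We claim that, for almost every $r\ge R_\Gamma$,
\begin{equation}\label{twosided}
-\tfrac1pQ\le Y\le\tfrac23Q .
\end{equation}
Choose $\kappa'\in(0,1]$ with $C_0\sqrt{\kappa'}\le1/(4p)$. If $m\le\kappa'$ and $r$ is large, \eqref{F2} gives $|Y-m/4|\le(g^2+m)/(2p)\le Q/p$. Since $0\le m/4\le Q/2$ and $p\ge6$, this implies \eqref{twosided}. If $m>\kappa'$, then $Q>\kappa'/2$, while $|Y|\le C_\Gamma r^{-2}$ by \eqref{Frough}. So \eqref{twosided} holds in this case too.

The two inequalities in \eqref{twosided} can be rewritten as
\[
(r^p\cF)'\ge-2r^{p+2}h^2,\qquad(r^{-3/2}\cF)'\ge-2r^{1/2}h^2 .
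\]
We integrate the first from $R_\Gamma$ to $r$ and the second from $r$ to $\infty$. Using \eqref{Frough} and $h^2\le C_\Gamma r^{-4N-4}$, we obtain $|\cF(r)|\le C_\Gamma r^{-4N-1}$. Now multiply \eqref{F3} by $r^2$ and integrate to get
\begin{equation}\label{tail}
\int_{|y|>r}\big(|v|^2+|\nb v|^2\big)\le-2\cF(r)+4\int_r^\infty s^2h(s)^2\,ds\le C_\Gamma r^{-4N-1}.
\end{equation}

Let $|y_0|=r\ge2R_\Gamma$, $\rho=(1+r)^{-1}$ and $\tilde v(x)=v(y_0+\rho x)$. By \eqref{tail}, $\|\tilde v\|_{H^1(D_1)}\le C_\Gamma r^{1-2N}$. Since $N\ge1$, the field $B(y_0+\rho\,\cdot)$ is bounded in $H^1(D_1)$ uniformly in $y_0$. By Proposition \ref{interior}, $\tilde v$ is uniformly bounded in every $C^l(D_{1/4})$. Sobolev embedding and interpolation give
\[
\|\tilde v\|_{C^l(D_{1/4})}\le C_l\|\tilde v\|_{L^2(D_{1/4})}^{1/2}\|\tilde v\|_{H^{2l+4}(D_{1/4})}^{1/2}\le C(\Gamma,l)\,r^{\frac12-N}.
\]
Returning to the variable $y$ costs a factor $\rho^{-l}$. This proves Proposition \ref{decay}. \qed

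\end{document}
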